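# Brownian motion of planar neural field bumps beyond the weak noise limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a stationary bump in a planar neural field moves under spatially homogeneous noise that need not be weak. Let the noise have amplitude $\sigma$ and correlation length $\ell$. We prove that the rescaled position of a stable bump converges to Brownian motion whenever $\sigma\ell\to0$. The theorem holds on the whole plane, allows $\sigma$ to stay fixed, and is uniform in the gain of the firing rate up to and including the Heaviside function. The diffusion coefficient is an explicit series of nonnegative terms. Its first term is the weak noise coefficient of Poll and Kilpatrick, evaluated for a noise-averaged firing rate. For the Heaviside rate, their formula is asymptotically correct when $\sigma\ll\ell$ and too large by a factor of order $\sigma/\ell$ when $\ell\ll\sigma\ll1$. In the second regime diffusion is proportional to the amplitude of the noise instead of its variance, and we compute the crossover between the two laws. With a weak external input, the position converges to a gradient diffusion.

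## 1. Introduction

A localized bump of persistent neural activity can store a position in working memory, and its random displacement predicts errors in recall [20]. The rate at which a bump diffuses is therefore a basic measure of a network's accuracy.

Kilpatrick and Ermentrout computed this rate for neural fields on a ring [11]. Poll and Kilpatrick treated the plane [17]. Using a formal expansion in the noise amplitude, they obtained two-dimensional Brownian motion with an explicit diffusion coefficient, and a Langevin equation when an input is present (see also [7]). Such expansions remain in current use [3]. Rigorous phase reductions have since been developed for fronts and general patterns [12, 10, 15, 1, 19], in several cases up to exponentially long times. These theorems require a smooth nonlinearity and noise of small amplitude.

Noise of finite strength has been studied in particle models. Independent noise at each neuron replaces the firing rate by its Gaussian average in the mean field limit [18, 4]. Phase diffusion has been proved for mean field rotators [5] and for Hawkes processes on a circle [2]; see [14] for fronts. To our knowledge, no diffusion limit is known for a continuum neural field with spatially correlated noise of fixed amplitude.

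We prove such a limit here. A single theorem covers weak noise, short-range noise of fixed strength, and every regime in between. There are three difficulties. The firing rate cannot be expanded in the noise. The noise is unbounded on the plane, so the solution is never uniformly close to a bump. Finally, the nonlinear errors are too large to be summed in absolute value over a diffusive time. We deal with them using monotonicity of the firing rate, a finite propagation estimate, and a coupling to a reflection-symmetric solution.

Recentering a pattern on successive time blocks and removing its drift by symmetry follows [6, 5]. Coupling by a controlled shift of the noise is the method of [9].

Section 2 describes the model. Section 3 treats freely wandering bumps and derives explicit formulas for their diffusion. Section 4 adds an external input.

## 2. Planar neural fields with noise of finite strength

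We consider the model of [17] on $\mathbb R^2$,
$$du=\big(-u+w*f(u)+I\big)\,dt+\varepsilon^{1/2}dW,\qquad \mathbb E\,W(x,t)W(x',t')=C_\ell(x-x')\min(t,t'),\tag{2.1}$$
where $C_\ell=C(\cdot/\ell)$ and $0<\ell\le1$. The firing rate is $f(u)=(1+e^{-(u-\kappa)/\beta})^{-1}$, with gain $1/\beta$. For $\beta=0$ it is the Heaviside function $H(u-\kappa)$. We make two assumptions, with the same integer $m\ge2$.

**(A1)** The kernel $w\in W^{m+1,1}$ is radial. For some $\mu_0>0$, the function $e^{\mu_0|x|}|\partial^jw(x)|$ is $O(1)$ for $|j|<m$, is $O(\log(2+1/|x|))$ for $|j|=m$, and is $O(1+1/|x|)$ for $|j|=m+1$.

**(A2)** The correlation $C$ is radial and Hölder continuous, with $C(0)=1$, $|C(x)|\lesssim(1+|x|)^{-3}$ and $\widehat C(k)\gtrsim(1+|k|^2)^{-m}$.

With $m=2$, these cover $C(x)=e^{-|x|}$ and the Bessel kernels $\sum c_jK_0(\alpha_j|x|)$ with $\sum c_j=0$, including the kernel simulated in [17].

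Write $u=v+Z$, where
$$dZ=-Z\,dt+\varepsilon^{1/2}dW,\qquad \partial_tv=-v+w*f(v+Z)+I.\tag{2.2}$$
We start $Z$ in its stationary law, so its covariance is $\sigma^2e^{-|t-t'|}C_\ell(x-x')$ with $\sigma^2=\varepsilon/2>0$. The field $v$ lies in $\mathcal E=C^m_b(\mathbb R^2)$, with norm $\|\cdot\|$. We write $\|\cdot\|_\rho$ for the $C^m$ norm on the disc $B_\rho$. For $\beta>0$, Picard iteration solves (2.2) pathwise, and $\|v\|$ and $\|\partial_tv\|$ stay bounded. The case $\beta=0$ is treated in section 3.5.

Define the noise-averaged firing rate and three scales by
$$F(v)=\mathbb Ef(v+\sigma\xi),\qquad s=\sigma+\beta,\qquad b=s+\ell,\qquad \delta=\frac{\sigma\ell}{\sqrt b},$$
where $\xi$ is standard normal. Then $\delta^2\le\min(\sigma^2\ell,\sigma\ell^2,b^3)$. For bounded $s$, we have $\delta\to0$ exactly when $\sigma\ell\to0$. Since $F$ is the distribution function of the sum of a Gaussian and a logistic variable,
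$$\min(F,1-F)(v)+s|F'(v)|+s^2|F''(v)|\lesssim e^{-c|v-\kappa|/s}.\tag{2.3}$$

Throughout, the parameters run along a sequence with
$$p=(\sigma,\beta)\to p_*\in[0,\infty)^2,\qquad \sigma\ell\to0.\tag{2.4}$$
The constants in $\lesssim$, $\asymp$ and $c>0$ are uniform along this sequence. We use the following terms.

- *Polynomial* means at most $\delta^{-N}$ for some fixed $N$.
- *With high probability* means with probability $1-O(\delta^N)$ for every $N$.
- We write $Y\prec y$, or $Y=O_\prec(y)$, if $|Y|\le\delta^{-\eta}y$ with high probability for every $\eta>0$.
- A quantity is *negligible* if it is $O_\prec(\delta^N)$ for every $N$.

Bounds of this kind are preserved by polynomially large union bounds, and by conditional expectations of polynomially bounded variables.

By Kolmogorov's criterion there is $\alpha\in(0,1/4]$ such that, uniformly on polynomial space-time regions,
$$|Z|\prec\sigma,\qquad |Z(x,t)-Z(x',t')|\prec\sigma\big(|x-x'|/\ell+|t-t'|\big)^\alpha.\tag{2.5}$$
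For the proofs we fix
$$\theta=\alpha/6,\qquad q=\theta/30,\qquad T=\delta^{-q/20},\qquad R=T^2/s^2.$$

## 3. Wandering bumps at finite noise

### 3.1. Existence and stability of noise-averaged bumps

The relevant profile is a radial solution of $U=w*F(U)$. Its linearization is $Lh=-h+w*(F'(U)h)$. We assume stability only at the limiting parameter.

**(A3)** If $p_*\ne0$, there is a nonconstant radial solution $U_*\in\mathcal E$ at $p_*$. Zero is an isolated eigenvalue of $L$ whose spectral subspace is spanned by $\partial_1U_*,\partial_2U_*$. The rest of the spectrum lies in $\{\operatorname{Re}\lambda<0\}$.

If $p_*=0$, then $\kappa>0$, and for some $a$ the function $U_*=w*\mathbf 1_{B_a}$ is above $\kappa$ for $|x|<a$ and below $\kappa$ for $|x|>a$, with $U_*'(a)<0$. Moreover,
$$\lambda_n=-1+\frac a{|U_*'(a)|}\int_0^{2\pi}w\big(2a\sin\tfrac\vartheta2\big)\cos n\vartheta\,d\vartheta<0\qquad(n\ge0,\ n\neq1).$$

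The condition at $p_*=0$ is the usual stability criterion [16, 17]. Set
$$\mathcal N=\int F'(U)(\partial_1U)^2\,dx,\qquad \psi=\frac{F'(U)\nabla U}{\mathcal N},\qquad \Pi h=\langle\psi,h\rangle\cdot\nabla U.$$
At $p=0$ we have $\mathcal N=\pi a|U'(a)|$.

**Lemma 3.1.** *For $p$ near $p_*$ there is a radial bump $U\in\mathcal E$, continuous in $p$, with the same spectral property. There are $\mu\in(0,\mu_0/4)$ and radii $a=a_p\asymp1$ such that, uniformly in $p$:*

(a) *$U$ is bounded in $C^{m+1,1/2}$, and $|\partial^jU|\lesssim e^{-2\mu|x|}$ for $1\le|j|\le m+1$. Also $\mathcal N\asymp1$ and $\int e^{\mu|x|}|\psi|\lesssim1$.*

(b) *$|U(x)-\kappa|+s\gtrsim d(x):=\min(1,\big||x|-a\big|)$.*

(c) *$\|w*F(U+h)-U-(L+1)h\|\lesssim\|h\|^{3/2}$ for small $h$.*

(d) *$\Pi L=L\Pi=0$ and $\|e^{tL}(1-\Pi)\|\lesssim e^{-ct}$.*

In particular, a stable noise-free Heaviside bump implies (A3) for every $p_*$ in a square $[0,s_0]^2$, and hence for a range of fixed positive noise strengths.

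*Proof.* We claim that near $(p_*,U_*)$ the map $v\mapsto w*F(v)$ and its derivative are continuous in $p$, and that the derivative is uniformly $\frac12$-Hölder in $v$. For $p_*\ne0$ this is immediate.

For $p_*=0$, write $F$ as an average of $H(\cdot-\kappa+y)$ over $y$, and split the density of $y$ with a fixed smooth cutoff near zero. The outer part contributes a function that tends to zero in $C^2_b$. For the inner part, the boundary of $\{v+y\ge\kappa\}$ is a curve $r=r(\vartheta)$ with Lipschitz dependence on $(v,y)$. With $\mathbf e=(\cos\vartheta,\sin\vartheta)$, the derivative is
$$h\mapsto\int_0^{2\pi}w(x-r\mathbf e)\,\frac{r\,h(r\mathbf e)}{|\partial_rv(r\mathbf e)|}\,d\vartheta .$$
For $\varphi=\partial^jw$ with $|j|\le m$, assumption (A1) gives
$$\int|\varphi(x-r\mathbf e)|\,d\vartheta\lesssim1,\qquad \int|\varphi(x-r\mathbf e)-\varphi(x'-r'\mathbf e)|\,d\vartheta\lesssim\big(|x-x'|+\|r-r'\|_\infty\big)^{1/2}.\tag{3.1}$$
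For the second bound, remove an arc of length comparable to $|x-x'|+\|r-r'\|_\infty$ around $\arg x$, and use the gradient bound on the rest. The claim follows. Applying (3.1) to $\nabla U=w*\nabla F(U)$ also gives the $C^{m+1,1/2}$ bound.

At $p=0$, the operator $L+1$ factors through restriction to the circle $|x|=a$. It is therefore compact, and its nonzero eigenvalues are semisimple and of the form $1+\lambda_n$, with $\lambda_1=0$. So the spectral property holds in both cases of (A3).

Thus $L$ is invertible on radial functions, and the implicit function theorem produces $U$. The spectral projection near zero keeps rank two, and its range contains $\partial_1U,\partial_2U$. This gives the spectral property and uniform decay on the complementary subspace. The claim gives (c). Part (b) is trivial for $p_*\ne0$. For $p_*=0$ it holds with $a$ defined by $U(a)=\kappa$.

For spatial decay we use the Combes–Thomas argument. Let $\phi$ be a bounded smooth function whose derivatives of orders $1,\dots,m$ are $O(1)$. By (A1) and the representation above,
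$$\|e^{2\mu\phi}Le^{-2\mu\phi}-L\|\lesssim\mu.\tag{3.2}$$
Hence $k=e^{2\mu\phi}\partial_jU$ lies within $O(\mu)\|k\|$ of $\ker L$. On this finite-dimensional space, $\|\cdot\|$ is equivalent to $\|\cdot\|_{r_0}$ for some fixed $r_0$. For small $\mu$ it follows that $\|k\|\lesssim\|k\|_{r_0}$. Letting $\phi$ increase to $(1+|x|^2)^{1/2}$ proves the decay.

By (2.3) and (b), the integral of $F'(U)$ over any unit square is $O(1)$. Also $\mathcal N=-\int F(U)\partial_1^2U$ is positive and continuous in $p$. This completes (a). Finally, $w*\psi=\nabla U/\mathcal N$ gives $\langle\psi,Lh\rangle=0$, so $\Pi$ is the spectral projection. ∎

### 3.2. The diffusion limit

Let $G_n=F^{(n)}(U)\,\partial_1U$, and define
$$\boxed{\ \mathcal D=2\sum_{n\ge1}\frac{c_n}n,\qquad c_n=\frac{\sigma^{2n}}{n!\,\mathcal N^2}\iint G_n(x)\,G_n(x')\,C_\ell(x-x')^n\,dx\,dx'.\ }\tag{3.3}$$
Each $c_n$ is nonnegative, because $C^n$ is positive definite. If $F$ and $U$ are replaced by their noise-free versions, the first term $2c_1$ becomes the prediction of [17], which we denote by $\varepsilon D_{\rm PK}$.

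**Theorem 3.2.** *Assume (A1)–(A3) and (2.4). Let $I=0$ and $v(0)=U$. Then $\mathcal D\asymp\delta^2$, and there is an adapted process $X(t)\in\mathbb R^2$ with the following properties.*

(i) *For every $N$,*
$$\sup_{t,|x|\le\delta^{-N}}|u(x,t)-Z(x,t)-U(x-X(t))|\prec\delta .$$

(ii) *For any polynomial time scale $\mathcal T\ge\delta^{-1}$, the process $(\mathcal D\mathcal T)^{-1/2}X(\mathcal Tt)$ converges in law to standard planar Brownian motion, and $\mathbb E X_j(\mathcal T)^2\sim\mathcal D\mathcal T$ for $j=1,2$.*

The choice $\mathcal T=1/\mathcal D$ describes displacements comparable to the width of the bump. We first identify $\mathcal D$. The fluctuating part of the synaptic input is
$$\Xi(t)=w*g(U,Z(t)),\qquad g(v,z)=f(v+z)-F(v).$$

**Lemma 3.3.** *We have $\sum c_n\lesssim\delta^2\lesssim c_1$. The vector $\int_0^T\langle\psi,\Xi\rangle\,dt$ has mean zero and covariance $(1+O(1/T))\,\mathcal DT\,\mathrm{Id}$.*

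*Proof.* We have $\langle\psi,\Xi\rangle=\mathcal N^{-1}\langle\nabla U,g(U,Z)\rangle$ and the Hermite expansion
$$g(v,\sigma\xi)=\sum_{n\ge1}\frac{\sigma^n}{n!}F^{(n)}(v)\,\mathrm{He}_n(\xi).$$
By Mehler's formula and isotropy, the covariance of $\langle\psi,\Xi\rangle$ at time lag $t$ is $\sum c_ne^{-n|t|}\,\mathrm{Id}$. Integration gives the second assertion.

The standard deviation of $g(U(x),Z(x))$ satisfies $\varsigma(x)\lesssim(\sigma/s)e^{-cd(x)/s}$. For $\beta\ge\sigma$ this follows from the Gaussian Poincaré inequality. For $\sigma\ge\beta$ it follows from $\varsigma^2\le\min(F,1-F)$. Covariances are at most $|C_\ell(x-x')|\varsigma(x)\varsigma(x')$, so
$$\sum c_n\lesssim\int|\nabla U|\varsigma\,dx\cdot\sup\big(|C_\ell|*\varsigma\big)\lesssim\sigma\cdot\frac\sigma s\,\ell\min(\ell,s)\lesssim\delta^2.$$

By (A2), the Cameron–Martin norm associated with $C_\ell$ obeys
$$\|\varphi\|_{\rm CM}^2\lesssim\ell^{-2}\sum_{|j|\le m}\ell^{2|j|}\|\partial^j\varphi\|_{L^2}^2.\tag{3.4}$$
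If $b$ is small, let $\varphi$ be $\partial_1U$ smoothly cut off to an annulus around $|x|=a$ whose width is a large fixed multiple of $b$. Otherwise let $\varphi=\partial_1U$. Then $\langle\psi_1,\varphi\rangle\ge\frac12$ and $\|\varphi\|^2_{\rm CM}\lesssim b/\ell^2$. The Cauchy–Schwarz inequality gives $c_1=\sigma^2\langle\psi_1,C_\ell*\psi_1\rangle\gtrsim\sigma^2\ell^2/b$. ∎

### 3.3. Effective equations for the bump position

We assume $\beta>0$ until the last step of section 3.5. All estimates are uniform as $\beta\downarrow0$. The next lemma replaces the Taylor expansion of $f$.

**Lemma 3.4.** *Let $\rho$ be polynomial. Uniformly over polynomially bounded times and spatial translates of $Z$, we have $\|\Xi\|_\rho\prec\delta$ and*
$$\sup_{h,z}\big\|w*f(U+h+z+Z)-U-(L+1)h-\Xi\big\|_\rho\prec\delta^{1+q}.\tag{3.5}$$
*The supremum is over $\|h\|\lesssim\delta^{1-q}$ and measurable $z$ with $|z|\lesssim\delta^{3/2}$.*

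Because $w$ decays exponentially, the bounds on $h$ and $z$ are needed only on $B_{\rho+1/(4\delta)}$.

*Proof.* **Reductions.** By (2.5), it is enough to consider a polynomial grid of times and translates, since the discretization error can be absorbed into $z$. By Lemma 3.1(c), we may replace $U+(L+1)h$ by $w*F(U+h)$. The convolutions are bounded in $C^{m+1}$, so a polynomial grid of evaluation points $x$ is enough.

Remove a disc of radius $\delta^3$ around the singularity of $\partial^jw(x-\cdot)$. Split the rest into positive and negative parts on unit squares. The suprema of the pieces sum to $O(|\log\delta|)$. It therefore suffices to test against a deterministic function $0\le\varphi\le1$ supported in a unit square.

**A moment bound.** We use the following case of [8, Theorem 1]. If $\xi_i$ are jointly Gaussian standard normal variables with covariance matrix at most $p_0\,\mathrm{Id}$, then
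$$\mathbb E\prod f_i(\xi_i)\le\prod\big(\mathbb Ef_i(\xi_i)^{p_0}\big)^{1/p_0}$$
for nonnegative measurable $f_i$. By (A2), this applies with $p_0\lesssim1$ to the values of $Z/\sigma$ at $c\ell$-separated points.

Suppose $G(x,Z(x))$ is centered and $\mathbb Ee^{\lambda G}\le e^{O(\lambda^2V^2)}$ for $|\lambda|\le c/M$. Apply the inequality with $f_i=e^{\lambda G}$. It shows that the sum of $G$ over $n$ such points has $L^k$ norm $O_k(\sqrt nV+M)$ for every $k$.

For the functions $G$ used below, only the layer $d(x)\le y_0:=\min(1,\delta^{-\eta}s)$ contributes more than a negligible amount. Use polar coordinates if $y_0<\min(1,a/2)$ and Cartesian coordinates otherwise. The integral over the layer is then an integral, over offsets in a set of measure $\omega\lesssim\ell\min(\ell,y_0)$, of sums over $n\lesssim\ell^{-1}(1+y_0/\ell)$ separated points. Since $\eta$ is arbitrary, Minkowski's inequality gives
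$$\int\varphi\,G\,dx\prec\frac s\sigma\,\delta V+\frac{\ell^2s}b\,M.\tag{3.6}$$

For $G=g(U,Z)$ we may take $V=M\asymp\sigma/s$. Indeed, $G$ is $O(\sigma/s)$-Lipschitz in $Z/\sigma$ if $\beta\ge\sigma$, and $|G|\le1$ in any case. This proves $\|\Xi\|_\rho\prec\delta$.

**Proof of (3.5) when $s\ge\delta^{1-\theta}$.** Take $G=g(U+y,Z)-g(U,Z)$ with a constant $|y|\lesssim\delta^{1-q}$. If $\beta\ge\sigma$, the bound on $f''$ permits $V=M\asymp|y|\sigma/s^2$. If $\sigma\ge\beta$, monotonicity gives
$$\mathbb EG^2\le|F(U+y)-F(U)|\lesssim|y|/s,$$
which permits $V\asymp(|y|/s)^{1/2}$ and $M\asymp1$. In both cases (3.6) gives $\int\varphi G\prec\delta^{1+\theta/4}$.

Divide the square into cells of side $\delta^{3q}$. On each cell, $h$ and $h+z$ lie between constants $y^\pm\in\delta^{1+2q}\mathbb Z$ with $y^+-y^-\lesssim\delta^{1+2q}$. By monotonicity,
$$f(U+h+z+Z)-F(U+h)\le g(U+y^+,Z)+F(U+y^+)-F(U+y^-),$$
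and there is a corresponding lower bound. There are only polynomially many pairs consisting of a cell and a level, so the preceding estimate holds for all of them at once.

By (2.3), $\sup_{|y|\le s}F'(U+y)$ has integral $O(1)$ over the square. Summing over cells, the total error is
$$O_\prec\big(\delta^{1+\theta/4-6q}+\delta^{1+2q}\big)=O_\prec(\delta^{1+q}).$$

**Proof of (3.5) when $s<\delta^{1-\theta}$.** Now $p_*=0$ and $\ell\ge\delta^2/\sigma^2\ge\delta^{2\theta}$. We work directly with $\varphi=\partial^jw$. Only the strip $|r-a|\le\delta^{1-2\theta}$ contributes more than a negligible amount. On each ray in this strip, (2.5) gives
$$U+h=\kappa+U'(a)(r-a)+h(a\mathbf e)+O(\delta^{2-4\theta}),\qquad z+Z=Z(a\mathbf e)+O_\prec(\delta^{1+\alpha/2}).$$
Since $f$ and $F$ increase from $0$ to $1$, dropping these errors costs $O_\prec(\delta^{1+\alpha/2})$ in $L^1(dr)$. By (3.1), freezing the weight $r\varphi(x-r\mathbf e)$ at $r=a$ costs $O(\delta^{3/2-3\theta})$. Using $\int_{\mathbb R}[f(y+z_0)-F(y)]\,dy=z_0$, we obtain
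$$\varphi*\big[f(U+h+z+Z)-F(U+h)\big]=\frac a{|U'(a)|}\int\varphi(x-a\mathbf e)Z(a\mathbf e)\,d\vartheta+O_\prec(\delta^{1+\alpha/2}).$$
The main term does not depend on $h$ or $z$. Subtracting the case $h=z=0$ proves (3.5). ∎

**Lemma 3.5.** *Let $\rho$ be polynomial. With high probability the following holds for all polynomially bounded starting times and centers, which we shift to zero. Let $v=U+h$ solve (2.2) with a time-dependent input $J$, and suppose that*
$$\|v(0)\|\lesssim1,\qquad\|h(0)\|_{\rho+2\delta^{-4}}\le\delta^{1-q/2},\qquad\|J(t)\|\le\delta^{1-q/2}.$$
*Then for $t\le T^5$ we have $\|h(t)\|_\rho\le\delta^{1-q}$ and*
$$\Big\|h(t)-e^{tL}h(0)-\int_0^te^{(t-t')L}(\Xi+J)(t')\,dt'\Big\|_\rho\le\delta^{1+q/2}.\tag{3.7}$$

*Proof.* By (3.2), $e^{tL}$ grows at most like $e^{O(t)}$ in exponentially weighted norms. For $t\le T^5$, bounded data at distance $1/(4\delta)$ therefore have a negligible effect. So Lemma 3.1(d) holds in the local norms, after enlarging the radius by $O(1/\delta)$.

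Put $\rho(t)=\rho+\delta^{-4}-\delta^{-3}t$, and stop when $\|h(t)\|_{\rho(t)}$ first reaches $\delta^{1-q}$. The expression inside the norm in (3.7) is the Duhamel integral of the remainder in (3.5). We estimate it on $B_{\rho(t)}$.

For $t'\le t-\delta^2$ we have $\rho(t')\ge\rho(t)+1/\delta$, so (3.5) applies. These times contribute $O_\prec(T^5\delta^{1+q})$. The remaining times contribute $O(\delta^2)$, because the remainder is bounded in $\mathcal E$. This proves (3.7) up to the stopping time. It also gives $\|h(t)\|_{\rho(t)}\lesssim T^5\delta^{1-q/2}\ll\delta^{1-q}$, so the stopping time is not reached. ∎

We now define the position. Let $[y]=y/\max(1,|y|)$, and set $X_0=0$ and $X_n=X(nT)$, where
$$X(t)=X_n-\big[\langle\psi,v(\cdot+X_n,t)-U\rangle\big],\qquad nT<t\le(n+1)T.\tag{3.8}$$
Then $\mathfrak s_n=(v(nT),Z(nT),X_n)$ is a Markov chain.

Call a random state $(v,Z,X)$ *admissible* if $Z$ has the stationary law, $\|v\|\lesssim1$, $|X|$ is polynomially bounded, and $\|v-U(\cdot-X)\|_\rho\prec\delta$ for every polynomial $\rho$. From an admissible state, and with $\|I\|\lesssim\delta^2$, we claim that
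$$\|v(t)-U(\cdot-X(t))\|_\rho\prec\delta\quad\text{uniformly up to polynomial times.}\tag{3.9}$$

To see this, fix a small $\eta>0$ and suppose that the error at the start of a block is at most $\delta^{1-\eta}$. By (3.7), in the frame centered at $X_n$,
$$\|(1-\Pi)h(t)\|_\rho\lesssim e^{-ct}\delta^{1-\eta}+\delta^{1-\eta/2},\qquad|\langle\psi,h(t)\rangle|\lesssim T\delta^{1-\eta}.$$
By Lemma 3.1(a), the recentering (3.8) removes $\Pi h$ with an error $O(|\langle\psi,h\rangle|^{3/2})=o(\delta)$. At the end of the block the error is again at most $\delta^{1-\eta}$. Each block loses $O(\delta^{-4})$ in radius, so we can iterate from a sufficiently large polynomial disc. This proves (3.9).

### 3.4. Absence of drift

The error in (3.7) is too large to sum over a time $\delta^{-2}$, so we need cancellation. For $I=0$, define
$$\Psi_k(\mathfrak s)=\mathbb E_{\mathfrak s}(X_{k+1}-X_k).$$

**Proposition 3.6.** *For each fixed $k$ and every admissible state, $\Psi_k(\mathfrak s)\prec T^{-k/4}$.*

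The proof uses three lemmas. The first limits the influence of distant activity. Write $|v|_\mu=\sup_xe^{-\mu|x|}|v(x)|$.

**Lemma 3.7.** *There is $c_0>0$ with the following property. Consider two solutions of (2.2) with $v,v'$ bounded, whose fields $Z$, inputs and initial data agree on $B_\rho$. Let $\tau\le1$, and suppose that*
$$\int_{j\tau}^{(j+1)\tau}\!\!\int_Q\big[f(u+y)-f(u-y)\big]\,dx\,dt\le c_0y\tag{3.10}$$
*for all $j<n$, all $y\ge e^{-\mu\rho}$ and all unit lattice squares $Q$ meeting $B_\rho$. Then $\sup_{t\le n\tau}|v-v'|_\mu\lesssim2^ne^{-\mu\rho}$.*

*Proof.* Let $d_j=\sup_{t\le j\tau}|v-v'|_\mu$, so that $d_0\lesssim e^{-\mu\rho}$. On $Q\cap B_\rho$, use monotonicity and (3.10) with $y=(d_{j+1}+e^{-\mu\rho})\sup_Qe^{\mu|x|}$. Outside $B_\rho$, use $|f(u)-f(u')|\le1$. Since $|w|\lesssim e^{-2\mu|x|}$, a small $c_0$ gives
$$d_{j+1}\le d_j+\tfrac12d_{j+1}+O(e^{-\mu\rho}).$$
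Iteration proves the claim. ∎

The noise makes (3.10) hold uniformly in the gain. Choose $\Theta$ with $\Theta''=f(\cdot+y)-f(\cdot-y)$ and $\Theta'(-\infty)=0$, so that $0\le\Theta'\le2y$. For fixed $x$, Itô's formula gives
$$\sigma^2\int_t^{t+\tau}\Theta''(u)\,dt'=\Theta(u(t+\tau))-\Theta(u(t))-\int_t^{t+\tau}\Theta'(u)\,du .$$
The drift of $u$ is $O(1+|Z|)$. Conditionally on the initial data, the Burkholder–Davis–Gundy inequality therefore yields
$$\Big\|\frac1y\int_t^{t+\tau}\big[f(u+y)-f(u-y)\big]dt'\Big\|_{L^k}\lesssim_k\frac{\tau\,(1+|Z(x,0)|)}{\sigma^2}+\frac{\sqrt\tau}\sigma.\tag{3.11}$$
The quantity inside the norm is also at most $\tau/\beta$.

Take $\tau=s^2/\sqrt T$ and $\rho\asymp R$, and suppose $|Z(0)|\prec1$ near $B_\rho$. Use (3.11) if $\sigma\ge\beta$, and the bound $\tau/\beta$ otherwise. A union bound over dyadic $y\le1$ shows that (3.10) holds with high probability for times $O(T)$; for $y\ge1$ it is trivial. Since $T/\tau\ll R$, the bound in Lemma 3.7 is then negligible.

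We also use a standard consequence of Girsanov's theorem and Pinsker's inequality. Suppose $A$ is adapted and $\varepsilon^{-1}\int\|A\|_{\rm CM}^2dt\le e_0$ outside an event of probability $e_1$. Then
$$d_{\rm TV}\Big(\operatorname{Law}\big(W+\varepsilon^{-1/2}\textstyle\int_0^\cdot A\,dt\big),\ \operatorname{Law}W\Big)\le\sqrt{e_0}+e_1.\tag{3.12}$$
Indeed, stopping the shift when its cost reaches $e_0$ gives relative entropy at most $e_0/2$. We always apply (3.12) conditionally on the initial data. We write $\bar A(t)=\int_0^te^{-(t-t')}A(t')\,dt'$.

Call a bounded functional $Y$ of the path $v$, on a time interval of length $O(T)$, *local* if $|Y(v)-Y(v')|\lesssim\sup_t|v-v'|_\mu$ for paths bounded in $\mathcal E$. By Lemma 3.1(a), if $X_0=0$ and $k$ is fixed, then $X_{k+1}-X_k$ is a local functional of $v(T),\dots,v((k+1)T)$.

**Lemma 3.8.** *Let two random initial conditions $(v_0,Z_0)$ and $(v_0',Z_0')$ differ negligibly in the supremum norm on $B_R$. Suppose that $\|v_0\|,\|v_0'\|\lesssim1$, that $|Z_0|\prec1$ on $B_R$, and that $I=0$. Then the conditional expectations of any local functional differ negligibly.*

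*Proof.* Let $\zeta_0$ be a smooth cutoff equal to one on $B_{R/2}$ and supported in $B_R$. Let $u^\flat$ be the solution started from $\zeta_0(v_0,Z_0)+(1-\zeta_0)(v_0',Z_0')$. By Lemma 3.7, $|v^\flat-v|_\mu$ is negligible.

The field $\hat u=u^\flat+e^{-t}\zeta_0(u_0'-u_0)$ starts from $u_0'$ and solves (2.1) with the additional drift $A=w*[f(u^\flat)-f(\hat u)]$. By (3.11),
$$\int\|A\|_{H^m}^2dt+\sup|\bar A|\lesssim\iint_{B_R}|f(u^\flat)-f(\hat u)|\,dx\,dt$$
is negligible. Regard $A$ as a shift of the noise. The corresponding $v$-component is $\hat v=v^\flat+e^{-t}\zeta_0(v_0'-v_0)-\bar A$, which is negligibly close to $v$ in $|\cdot|_\mu$. By (3.4) and (3.12), its law is negligibly close to that of $v'$ in total variation. ∎

Next we replace an input by a shift of the noise. To keep the cost small, we shift the noise only where neurons are near threshold.

- If $s\ge T^{-1/2}$, put $\chi=1$ and $\|J\|_*=\|J\|_{H^m}$. In this case $R\le T^3$.
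- If $s<T^{-1/2}$, put $y_1=\min(T^{1/4}b,a/4)$ and $\|J\|_*=\|J\|$. Let $\chi$ be a smooth cutoff on scale $y_1$, equal to one for $\big||x|-a\big|\le y_1$ and to zero for $\big||x|-a\big|\ge2y_1$.

In both cases $\|J\|_*\lesssim T^3\|J\|$ when $J$ is supported in $B_{2R}$.

**Lemma 3.9.** *Let $(v^J,Z)$ start from an admissible state centered at zero. Let its input $J$ be adapted and supported in $B_{2R}$, with $\|J\|\le\delta^{1-q/2}$. For times $O(T)$ there is an input-free solution $(\tilde v,\tilde Z)$, with the same initial state and shifted noise, such that*
$$\tilde v=v^J-\bar J,\qquad\tilde Z=Z+\chi\bar J$$
*up to negligible errors in the supremum norm. The cost of the shift is $O\big(\delta^{-2}T^{1/2}\int\|J\|_*^2dt\big)$ plus a negligible term.*

*Proof.* Set $\tilde u=u^J-(1-\chi)\bar J$ and $A=w*[f(u^J)-f(\tilde u)]$. Then
$$\tilde v=v^J-\bar J-\bar A,\qquad\tilde Z=Z+\chi\bar J+\bar A$$
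solve (2.2) without input, with noise shift $\chi J+A$.

If $\chi=1$ everywhere, then $A=0$. Otherwise, consider the points of $B_{2R}$ where $\chi\ne1$. There $|U-\kappa|\gtrsim y_1\ge T^{1/4}s$. On the other hand $|Z|\prec s$, and $|v^J-U|+|\bar J|\lesssim\delta^{1-q}\ll y_1$ by Lemma 3.5 and $b\ge\delta^{2/3}$. So $f(u^J)-f(\tilde u)$ is negligible, and hence so is $A$, both in $H^m$ and in the supremum norm.

By (3.4), $\varepsilon^{-1}\|\chi J\|_{\rm CM}^2$ is $O(\delta^{-2}b^{-1}\|J\|_*^2)$ in the first case and $O(\delta^{-2}(y_1/b)\|J\|_*^2)$ in the second. Both give the stated cost. ∎

*Proof of Proposition 3.6.* The case $k=0$ is trivial. Assume the statement for $k$, and let $\mathfrak s$ be admissible. Translate its center to zero; Lemma 3.4 still applies because it is uniform over translates.

Let $\mathfrak s'=(U,Z',0)$ with an independent stationary $Z'$. Its law is invariant under $x\mapsto-x$, so
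$$\mathbb E\,\Psi_{k+1}(\mathfrak s')=0.\tag{3.13}$$
Drive both states by the same noise. We add an input $J$ to the second, and write $\Delta=v^J-v$. Let $\zeta$ be a smooth cutoff equal to one on $B_R$ and supported in $B_{2R}$. With $t_0=(\log\delta)^2$, $t_1=t_0+T/3$ and $t_2=t_1+1$, put
$$J=\begin{cases}-3T^{-1}\zeta\,\Pi\Delta(t_0),&t_0\le t<t_1,\\[2pt] -\zeta\big(\Delta(t_1)-\Delta+w*[f(u^J)-f(u)]\big),&t_1\le t<t_2,\\[2pt] 0,&\text{otherwise.}\end{cases}$$
If necessary, scale $J$ down so that $\|J\|\le\delta^{1-q/2}$.

*Step 1: the two fields meet.* By (3.7), $\Delta(t_0)\prec\delta$ on polynomial discs. For $t\ge t_0$, the difference $Z-Z'$ is negligible there. By (3.5), the two forcings $\Xi$ then differ by $O_\prec(\delta^{1+q})$. Subtracting the two instances of (3.7) gives, with high probability,
$$\Delta(t)=e^{(t-t_0)L}\Delta(t_0)+\int_{t_0}^te^{(t-t')L}J\,dt'+O(\delta^{1+q/2}).$$

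On $[t_0,t_1]$ we have $\|J\|_*\prec\delta/T$. The input cancels $\Pi\Delta(t_0)$ while the stable part decays, so $\Delta(t_1)=O(\delta^{1+q/2})$.

On $[t_1,t_2]$, the last display and (3.5) give $\|J(t)\|\lesssim\delta^{1+q/2}+\int_{t_1}^t\|J\|$. Hence $\|J\|\lesssim\delta^{1+q/2}=\delta T^{-10}$. With high probability $J$ is therefore never scaled down. Then $\partial_t\Delta=-\Delta(t_1)$ on $B_R$, and $\Delta(t_2)=0$ there.

Let $\mathfrak s_1^J$ be the controlled state at time $T$. It is admissible by the argument for (3.9), since $J=0$ after time $T/2$. Write $\mathbb E_0$ for expectation given both initial states. Lemma 3.8, applied at time $t_2$, shows that
$$\Psi_{k+1}(\mathfrak s)-\mathbb E_0\Psi_k(\mathfrak s_1^J)\quad\text{is negligible.}$$

*Step 2: removing the input.* Apply Lemma 3.9 to $v^J$, and let $\tilde{\mathfrak s}_1$ be the resulting state at time $T$. Since $\bar J(T)$ is negligible, Lemma 3.8 shows that $\Psi_k(\tilde{\mathfrak s}_1)-\Psi_k(\mathfrak s^J_1)$ is negligible.

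The cost of the shift is
$$O_\prec\big(T^{1/2}(T^{-1}+T^6T^{-20})\big)=O_\prec(T^{-1/2}).$$
By (3.12), the conditional laws of $\tilde{\mathfrak s}_1$ and of the uncontrolled state $\mathfrak s_1'$ are within $O_\prec(T^{-1/4})$ in total variation. The induction hypothesis gives $\Psi_k\prec T^{-k/4}$ under both laws. Therefore
$$\Psi_{k+1}(\mathfrak s)-\Psi_{k+1}(\mathfrak s')\prec T^{-(k+1)/4}.$$
Averaging over $Z'$ and using (3.13) completes the induction. ∎

### 3.5. Proof of Theorem 3.2

Let $\beta>0$. Lemma 3.3 gives $\mathcal D\asymp\delta^2$, and (3.9) gives (i). In particular, $\mathfrak s_n$ is admissible for every polynomial sequence of indices $n$. So Proposition 3.6 holds uniformly in $n$.

On block $n$, replace the initial value of $Z(\cdot+X_n)$ by an independent stationary sample, and keep the driving noise. Let $\Xi_n$ be the resulting forcing, and put
$$S_n=-\int_0^T\langle\psi,\Xi_n\rangle\,dt,\qquad r_n=X_{n+1}-X_n-S_n.$$
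Let $\mathcal F_n$ contain everything that precedes block $n$. Since $W$ is homogeneous, the $S_n$ are identically distributed and $S_n$ is independent of $\mathcal F_n$. After time $(\log\delta)^2$ within the block, the replacement changes $Z$ negligibly. Hence (3.5) and (3.7) give $r_n\prec\delta$.

Fix $K$ and write
$$r_n=\mathbb E(r_n|\mathcal F_{n-K})+\sum_{j=0}^K\big(\mathbb E(r_n|\mathcal F_{n+1-j})-\mathbb E(r_n|\mathcal F_{n-j})\big),\qquad n\ge K.\tag{3.14}$$
The first term equals $\Psi_K(\mathfrak s_{n-K})$. For each $j$, the other terms are martingale differences in $n$. By Doob's inequality and Proposition 3.6, for every $\eta>0$,
$$\Big\|\max_{n\lesssim\mathcal T/T}\Big|\sum_{i<n}r_i\Big|\Big\|_{L^2}\lesssim\delta^{-\eta}\Big(\delta\sqrt{\mathcal T/T}+\mathcal TT^{-K/4}\Big).$$
For small $\eta$ and large $K$, this is $o(\delta\sqrt{\mathcal T})$.

The variables $S_n$ and the displacements within a block are polynomially bounded and $O_\prec(T\delta)$, while $\sqrt{\mathcal T}\ge\delta^{-1/2}$. So Lindeberg's condition holds. Donsker's theorem for triangular arrays and Lemma 3.3 prove the convergence in (ii). The $L^2$ bound gives the second moments.

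It remains to treat $\beta=0$. That noise can restore uniqueness for Heaviside fields was observed in [13]; here it follows from (3.11). Fix $\sigma,\ell$. Let $f$ have parameter $\beta\in(0,\beta_1]$, and let $\tilde f$ have parameter in $[0,\beta_1]$. If $|u-u'|\le y$, then
$$|f(u)-\tilde f(u')|\le f(u+2y)-f(u-2y)+2e^{-y/(2\beta_1)}.$$
So the proof of Lemma 3.7, with a smaller $c_0$, compares solutions with these two rates once $\beta_1\le e^{-2\mu\rho}$.

Take $\tau=\rho^{-1/2}$ and let $\rho\to\infty$. By (3.11), condition (3.10) holds on any fixed time interval with probability tending to one, and $2^{t\sqrt\rho}e^{-\mu\rho}\to0$. Thus the sigmoid solutions are Cauchy as $\beta\downarrow0$, locally uniformly in probability. They also converge to every adapted Heaviside solution with the same data and noise.

For each $x$, the limit $u(x,\cdot)$ is a semimartingale with quadratic variation $\varepsilon t$, so it spends zero time at $\kappa$. We can therefore pass to the limit in (2.2). The Heaviside equation thus has a unique strong solution.

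For each Heaviside member of the sequence (2.4), choose $\beta>0$ so small that the two solutions differ by at most $e^{-1/\delta}$ for $t,|x|\le e^{1/\delta}$, except with probability $e^{-1/\delta}$. Decrease $\beta$ further so that $U$ changes by $o(\delta)$, and $\delta,\mathcal D$ change by factors $1+o(1)$. The initial state is still admissible, and the result for $\beta>0$ applies. ∎

### 3.6. Explicit diffusion laws and the Heaviside crossover

Let $\Phi$ be the standard normal distribution function, and define
$$\mathcal H(\nu)=\sum_{n\ge1}\frac1{n\,n!}\iiint_{\mathbb R^3}\Phi^{(n)}(y)\,\Phi^{(n)}(y')\,C\big(\nu(y-y'),z\big)^n\,dz\,dy\,dy'.$$
Note that $\mathcal H(0)=\int C(0,z)\,dz$.

**Corollary 3.10.** *Under the assumptions of Theorem 3.2:*

(a) *If $\beta\ge0$ and $\ell$ are fixed and $\varepsilon\to0$, then $\mathcal D\sim\varepsilon D_{\rm PK}$.*

(b) *If $\beta\ge0$ and $\varepsilon>0$ are fixed and $\ell\to0$, then*
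$$\mathcal D\sim\frac{2\ell^2}{\mathcal N^2}\sum_{n\ge1}\frac{\sigma^{2n}}{n\,n!}\int_{\mathbb R^2}C^n\int_{\mathbb R^2}G_n^2,$$
*and every term is strictly positive.*

(c) *Let $\beta=0$, and let $\sigma,\ell\to0$ at arbitrary rates. Let $U$ be the noise-free bump, of radius $a$, and put $\nu=\sigma/(\ell|U'(a)|)$. Then*
$$\mathcal D\sim\frac{\varepsilon\ell\,\mathcal H(\nu)}{\pi a\,U'(a)^2},\qquad \frac{\mathcal D}{\varepsilon D_{\rm PK}}\sim\frac{\mathcal H(\nu)}{\mathcal H(0)}.\tag{3.15}$$
*The last ratio tends to one if $\sigma\ll\ell$. If $\ell\ll\sigma$, then*
$$\mathcal D\sim\frac{\sqrt{\varepsilon/2}\;\ell^2}{\pi^{3/2}a\,|U'(a)|}\sum_{n\ge1}\binom{2n-2}{n-1}\frac{4^{1-n}}{n^2}\int_{\mathbb R^2}C^n.\tag{3.16}$$

*Proof.* By Lemma 3.3, the terms of (3.3) with $n>n_0$ sum to $O(\mathcal D/n_0)$. So limits may be taken term by term.

For (b), substitute $x'=x+\ell z$. We have $\int C^n>0$ because $\widehat C>0$. We have $G_n\not\equiv0$ because $F$ is analytic, bounded and nonconstant. For (a) with $\beta>0$, note that $c_n=O(\sigma^{2n})$ and $2c_1\sim\varepsilon D_{\rm PK}$.

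For $\beta=0$ we have $F^{(n)}(v)=\sigma^{-n}\Phi^{(n)}((v-\kappa)/\sigma)$. Points outside a fixed annulus around $r=a$ contribute $o(\delta^2)$. Inside it, use $y=(U(r)-\kappa)/\sigma$ as the radial coordinate. Then
$$\frac{2c_n}n=\frac\varepsilon{n\,n!\,\mathcal N^2}\int\Phi^{(n)}(y)\Phi^{(n)}(y')\,rr'\cos\vartheta\cos\vartheta'\;C_\ell(r\mathbf e-r'\mathbf e')^n\,d\vartheta\,d\vartheta'\,dy\,dy'+o(\delta^2).$$
For fixed $\ell$, let $r,r'\to a$. Since $\int\Phi^{(n)}=0$ for $n\ge2$, only the first term survives. This completes (a).

For (c), pass to a subsequence along which $\nu$ converges in $[0,\infty]$, and put $\vartheta'=\vartheta+\ell z/a$. For bounded $y,y'$ we have $(r'-r)/\ell=(1+o(1))\,\nu(y-y')$. The correlation factor is $O\big((1+\nu|y-y'|+|z|)^{-3}\big)$. When $\nu$ has a finite limit, dominated convergence and $\mathcal N\to\pi a|U'(a)|$ give the first formula in (3.15). The same calculation with $r=r'=a$ evaluates $D_{\rm PK}$.

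When $\nu\to\infty$, also substitute $z_1=\nu(y-y')$. The $n$th triple integral is then asymptotic to
$$\frac1\nu\int_{\mathbb R}\big(\Phi^{(n)}\big)^2\int_{\mathbb R^2}C^n=\frac{\Gamma(n-\frac12)}{2\pi\nu}\int_{\mathbb R^2}C^n,$$
which gives (3.16). The tail bound passes to the series for $(1+\nu)\mathcal H(\nu)$, uniformly in $\nu$. So (3.15) holds in this case as well. ∎

For example, when $C(x)=e^{-|x|}$, formula (3.16) becomes
$$\mathcal D\sim\sqrt{\frac{2\varepsilon}\pi}\,\frac{\ell^2}{a|U'(a)|}\sum_{n\ge1}\binom{2n-2}{n-1}\frac{4^{1-n}}{n^4}.$$

The parameter $\nu$ compares the displacement $\sigma/|U'(a)|$ of the threshold set with the correlation length. For small $\nu$, the noise displaces the edge of the bump coherently, as the weak noise expansion assumes. For large $\nu$, the edge is a layer many correlation lengths thick. The fluctuations are then proportional to the area of this layer, which explains the factor $\varepsilon^{1/2}$.

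Part (b) shows that substituting $F$ for $f$ in the weak noise formula does not repair it at finite noise. That substitution strictly underestimates $\mathcal D$.

## 4. Input-pinned bumps at finite noise

An input competes with diffusion over distances of order one when its size is comparable to $\mathcal D$. Take $I=\mathcal D\tilde I$ with a fixed $\tilde I\in\mathcal E$, and define
$$\mathcal V_p(X)=-\frac1{\mathcal N}\int\big[F(U(x))-F(U(\infty))\big]\,\tilde I(x+X)\,dx.$$
Integration by parts gives $\nabla\mathcal V_p(X)=\langle\psi,\tilde I(\cdot+X)\rangle$.

**Theorem 4.1.** *With this input and the other assumptions of Theorem 3.2, conclusion (i) remains true. The process $X(t/\mathcal D)$ converges in law to the solution of*
$$d\mathsf X=-\nabla\mathcal V_{p_*}(\mathsf X)\,dt+dB,\qquad\mathsf X(0)=0,$$
*where $B$ is standard planar Brownian motion.*

*Proof.* As in section 3.5, we may assume $\beta>0$. Conclusion (i) is (3.9), and $r_n\prec\delta$ still holds. We only need to recompute the first term in (3.14).

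Start from an admissible state, translated so that its center is zero. Fix $K$ with $T^{-K/4}\le\delta^3$, and consider the functionals
$$Y(v)=X_{K+1}-X_K,\qquad S(Z)=-\int_{KT}^{(K+1)T}\langle\psi,w*g(U,Z)\rangle\,dt.$$
By Lemma 3.7, we may replace $I$ by $J=\zeta I$ with negligible error.

Expanding the translation in (3.8) gives $X_n=-\langle\psi,v(nT)-U\rangle+O_\prec(\delta^{2-2q})$ for $1\le n\le K+1$. By (3.7),
$$Y-S\prec\delta T^{-10},\tag{4.1}$$
both with the input $J$ and without it.

Let $(\tilde v,\tilde Z)$ be given by Lemma 3.9. Then $Y(\tilde v)-Y(v^J)\prec\delta^2$, and $S(\tilde Z)-S(Z)\prec T\delta^{1+q}$ by (3.5). So (4.1) also holds for $(\tilde v,\tilde Z)$.

The cost of the shift is $O_\prec(\delta^2T^{15/2})$. By (3.12), the law of $(\tilde v,\tilde Z)$ is within $O_\prec(\delta T^4)$ of the input-free law. Under the input-free law, $\mathbb E_0Y\prec\delta^3$ by Proposition 3.6. Also $\mathbb E_0S$ is negligible, because $Z$ has forgotten its initial value by time $KT$. Combining these facts with (4.1),
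$$\mathbb E_0Y(v^J)=\mathbb E_0S(\tilde Z)+O_\prec(\delta^2).$$

Up to negligible errors, $\tilde Z$ on $[KT,(K+1)T]$ is an independent stationary field plus the deterministic function $\chi\bar J$. Moreover, $F(U+\chi\bar J)-F(U+\bar J)$ is negligible. Lemma 3.1(c) and $\langle\psi,L\,\cdot\rangle=0$ give
$$\mathbb E_0S(\tilde Z)=-T\langle\psi,I\rangle+O_\prec(T\delta^3).$$
Consequently,
$$\mathbb E(r_n|\mathcal F_{n-K})=-T\mathcal D\,\nabla\mathcal V_p(X_{n-K})+O_\prec(\delta^2).$$

Over $O(\delta^{-2}/T)$ blocks the errors sum to $O_\prec(1/T)$. The martingale terms in (3.14) vanish as before. Hence, locally uniformly in probability,
$$X(t/\mathcal D)=-\int_0^t\nabla\mathcal V_p\big(X(t'/\mathcal D)\big)\,dt'+\sum_{n<t/(\mathcal DT)}S_n+o(1).$$
The sum converges to Brownian motion. By dominated convergence, $\nabla\mathcal V_p$ converges uniformly to the Lipschitz field $\nabla\mathcal V_{p_*}$. Gronwall's inequality completes the proof. ∎

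The limit is reversible with respect to $e^{-2\mathcal V_{p_*}}dX$. For $p_*=0$ and $\tilde I=A_0(\cos x_1+\cos x_2)$, the potential is
$$\mathcal V_0(X)=-\frac{2A_0J_1(a)}{|U'(a)|}(\cos X_1+\cos X_2),$$
where $J_1$ is the Bessel function. Up to the scaling of the input, this is the potential found in [17]. For positive limiting noise, the indicator of the disc is replaced by the averaged activity profile $F(U)-F(U(\infty))$.

## 5. Discussion

A stable planar bump moves as a Brownian particle whenever $\sigma\ell$ is small, even if the noise at each point is not. Its diffusion coefficient is given by (3.3) and satisfies
$$\mathcal D\asymp\frac{\sigma^2\ell^2}{\sigma+\ell+\beta}.$$
The denominator is the effective width of the edge of the bump, which is set by the noise amplitude, the correlation length or the gain. The weak noise expansion omits the first of these. For a Heaviside rate, it can therefore be wrong by an unbounded factor at arbitrarily small noise intensity.

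The results have several limitations. Assumption (A2) excludes degenerate noise, such as the cosine correlation used for the examples in [17]. The time horizons are arbitrary powers of $1/\delta$, whereas some weak noise theorems for smooth nonlinearities reach exponential times [15, 1]. Inputs much larger than $\mathcal D$ are not treated. Finally, stability of the averaged bump is derived only near a known stable bump, and must be checked separately for large noise. How a bump moves when noise brings it close to an azimuthal instability remains open.
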